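\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathsf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Inner ideals and shadows]{Inner ideals and shadows: a proof by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen proved that, in characteristic different from two, the inner ideals of the simple Lie algebra of a simple algebraic group correspond to shadows in a spherical building. We give a short and uniform proof. The leading terms of an inner ideal span an inner ideal which is a sum of root spaces, and an elimination by root elements shows that the two are conjugate.
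\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

All fields in this paper have characteristic $p\ne2$, with $p=0$ allowed. An \emph{inner ideal} of a Lie algebra $L$ is a subspace $I$ such that $[I,[I,L]]\subseteq I$. If $x$ spans a one-dimensional inner ideal and $[x,[x,L]]\neq0$, then that inner ideal is called an \emph{extremal point}. We write $\cE=\cE(L)$ for the set of extremal points, and $\cF$ for the set of projective lines of $L$ whose points are extremal and commute with each other.

Let $G$ be an absolutely simple algebraic group over a field $k$, of any isogeny type, and let $L_G$ be the unique nontrivial simple quotient of $[\Lie(G),\Lie(G)]$. Let $K$ be the separable closure of $k$, let $\Gamma$ be its Galois group, and put $L=L_G\otimes K$. The extremal points of $L$ are the points of the root shadow space of a spherical building $\B(L)$; see \cite{CI1,CI2,CF} and the account in \cite[\S1]{Cohen}. This is the building of $G(K)$, unless $p=3$ and $G$ has absolute type $\mathsf A_2$ or $\mathsf G_2$. In those two cases $L\cong\psl_3(K)$, and $\B(L)$ is the generalized hexagon $(\cE,\cF)$. Flags are understood to be nonempty, and the \emph{shadow} of a flag is the set of extremal points incident with it. Our aim is a simple proof of the following result.

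\begin{theorem}[Cohen {\cite[Theorem 1.3]{Cohen}}]\label{Main}
The map $\Sigma\mapsto(\Span\Sigma)^\Gamma$ is a bijection from the set of $\Gamma$-invariant shadows on $\cE(L)$ of $\Gamma$-fixed flags of $\B(L)$ onto the set of proper nontrivial inner ideals of $L_G$.
\end{theorem}

The statement in \cite{Cohen} leaves out type $\mathsf A_2$ for $p=3$. With $\B(L)$ as above, that case need not be left out.

The theorem goes back to Faulkner \cite{Faulkner} in characteristic $0$. Benkart \cite{Benkart} developed the general theory of inner ideals, including the commutativity of the proper ones. Fern\'andez L\'opez, Garc\'\i a, G\'omez Lozano and Neher \cite{FGGN} used grids in Jordan pairs to realize commutative inner ideals as top components of $\mathbb Z$-gradings, under restrictions on the characteristic. From this, the first three of these authors and Draper \cite{DFGG} deduced that, over an algebraically closed field of characteristic $0$, every proper nontrivial inner ideal is conjugate to one of the subspaces $I_J$ of Section~\ref{S-shadows}. The real case is treated in \cite{DM}. Cohen's proof for all $p\neq2$ first shows that inner ideals are spanned by extremal points. For this it uses Jordan theory or, to include $p=3$, matrix computations and the tables of nilpotent orbits. It then identifies the resulting geometries type by type, with the help of recognition theorems for parapolar spaces.

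We prove the conjugacy statement of \cite{DFGG} directly from the relations of a Chevalley basis. The leading terms of an inner ideal $I$ span an inner ideal $M$ that is graded by the root lattice. The normalizer of $M$ visibly contains one of any two opposite root vectors, and this identifies $M$ with some $I_J$. The first deviation of $I$ from $M$ satisfies a linear identity. One substitution in that identity shows that the deviation can be removed by a root element of $G(K)$, and repeating this step carries $I$ to $M$. No Jordan theory, nilpotent orbits or parapolar spaces are involved, and neither Benkart's result nor any result of \cite{Cohen} is used. The only algebra that needs separate treatment is $\psl_3$ in characteristic $3$.

Two general ideas are borrowed. Passing to leading terms is the degeneration of Gr\"obner basis theory \cite[Chapter 15]{Eisenbud}. Deducing conjugacy from the triviality of first order deformations is the principle behind Richardson's rigidity theorem for subalgebras \cite{Richardson}. The contribution of this paper is their application to inner ideals, through Lemmas \ref{graded} and \ref{rigid}.

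Section~\ref{S-prelim} fixes notation and lists the standard facts that we use. Section~\ref{S-shadows} shows that shadows span inner ideals, and Section~\ref{S-inner} that all proper nontrivial inner ideals arise in this way. Section~\ref{S-concl} deals with $\psl_3$ and descends from $K$ to $k$.

\section{Chevalley algebras and buildings}\label{S-prelim}

The group $G$ splits over $K$. Fix a split maximal torus $T$, with root system $\Phi$, root lattice $Q$ and Weyl group $W$. Fix also a base $\Delta$ of $\Phi$, with highest root $\theta$. If there is only one root length, all roots count as long. Until Section~\ref{S-concl} we assume that
\begin{equation}\label{generic}
\text{$\Phi$ is not of type $\mathsf A_2$ or $\mathsf G_2$ if $p=3$.}
\end{equation}

Then $L$ is simple, and it is the quotient of the Chevalley algebra of type $\Phi$ over $K$ by its center \cite{Steinberg61,Hogeweij}. So $L=\bigoplus_{\gamma\in Q}L_\gamma$ is graded by $Q$. Here $L_\alpha=Ke_\alpha$ for $\alpha\in\Phi$, the space $L_0$ is spanned by the elements $h_\alpha=[e_\alpha,e_{-\alpha}]$, and all other components vanish. The words \emph{graded}, \emph{homogeneous} and \emph{degree} refer to this grading, both for vectors and for linear maps. We have $[h_\alpha,x]=\pair\gamma\alpha x$ for $x\in L_\gamma$. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then $[e_\alpha,e_\beta]=\pm m\,e_{\alpha+\beta}$ with $m\in\{1,2,3\}$, and $m=3$ occurs only in type $\mathsf G_2$. Two facts follow.

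\begin{enumerate}
\item[(C1)] If $\alpha\in\Phi$ and $\gamma,\alpha+\gamma\in\Phi\cup\{0\}$, then $[e_\alpha,L_\gamma]\ne0$.
\item[(C2)] Every nonzero homogeneous $x\in L$ is carried to a nonzero multiple of $e_\theta$ by a sequence of maps $\ad e_\delta$ with $\delta\in\Delta$.
\end{enumerate}

For (C2) it suffices to see that $x$ fails to commute with some $e_\delta$, unless $x\in L_\theta$. If $x\in L_0$ commuted with all $e_\delta$, it would be central. If $x\in L_\alpha$ for a root $\alpha\neq\theta$, then $\alpha+\delta\in\Phi\cup\{0\}$ for some $\delta\in\Delta$, and (C1) applies.

The group $G(K)$ acts on $L$ by automorphisms; see \cite{SteinbergLect} for what follows. The torus preserves each $L_\gamma$, and a representative of $w\in W$ maps $L_\gamma$ onto $L_{w\gamma}$. The root element $x_\alpha(t)$ acts as
\begin{equation}\label{rootelt}
x_\alpha(t)=1+t\ad e_\alpha+t^2X_{2}+t^3X_{3},\qquad\text{with $X_i$ homogeneous of degree $i\alpha$.}
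\end{equation}
Let $B$ be the group of $K$-points of the Borel subgroup given by $\Delta$. Then $G(K)=BWB$, and the subgroups of $G(K)$ containing $B$ are the groups $P_J=BW_JB$ for $J\subseteq\Delta$. The flags of the building are the conjugates of the $P_J$ with $J\ne\Delta$. Two flags are incident if they contain a common conjugate of $B$; see \cite{Tits}.

The stabilizer of $Ke_\theta$ contains $B$, so it equals $P_{J_0}$, where $J_0$ is the set of simple roots orthogonal to $\theta$. The points of the root shadow space are by definition the conjugates of $P_{J_0}$. We identify them with the members of the orbit
\[\Omega=G(K)\cdot Ke_\theta .\]
The conjugates of $P_{J_0}$ incident with $P_J$ are its $P_J$-conjugates. Thus the shadow of the flag $gP_Jg^{-1}$ is $gP_J\cdot Ke_\theta$. We do not assume that $\Omega=\cE$; this will be part of Corollary~\ref{split}.

Finally, in any Lie algebra, commuting elements $a$ and $b$ satisfy
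\begin{equation}\label{polar}
2[a,[b,x]]=(\ad(a+b))^2x-(\ad a)^2x-(\ad b)^2x .
\end{equation}
Hence every member of $\cF$ spans an inner ideal.

\section{Shadows span inner ideals}\label{S-shadows}

The material of this section is essentially standard; compare \cite{DFGG} and \cite[\S3]{CG}. Let $J$ be a proper subset of $\Delta$, and let $\lambda_J$ be the linear form on $Q$ with value $0$ on $J$ and value $1$ on $\Delta\setminus J$. Its maximum on $\Phi$ is $n=\lambda_J(\theta)$, which is positive because $\theta$ involves every simple root. Put
\[S_J=\{\alpha\in\Phi\mid\lambda_J(\alpha)=n\},\qquad I_J=\bigoplus_{\alpha\in S_J}Ke_\alpha .\]

\begin{lemma}\label{standard}
The space $I_J$ is a proper, commutative, $P_J$-invariant inner ideal of $L$. It is the smallest subspace that contains $e_\theta$ and is invariant under $\ad e_{-\delta}$ for all $\delta\in J$.
\end{lemma}

\begin{proof}
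The form $\lambda_J$ defines a $\mathbb Z$-grading of $L$, with degrees between $-n$ and $n$ and top component $I_J$. So $[I_J,I_J]=0$ and $[I_J,[I_J,L]]\subseteq I_J$. Moreover, $I_J$ is preserved by $T(K)$, and by $\ad e_\alpha$ and $x_\alpha(t)$ whenever $\lambda_J(\alpha)\ge0$. In particular it is preserved by $P_J$.

Let $\alpha\in S_J$. As $\lambda_J(\alpha)=\lambda_J(\theta)$, a sequence as in (C2) from $e_\alpha$ to $e_\theta$ uses only roots $\delta\in J$ and stays in $I_J$. By (C1), the maps $\ad e_{-\delta}$, applied in reverse order, lead from $e_\theta$ to a nonzero multiple of $e_\alpha$.
\end{proof}

\begin{proposition}\label{shadow}
The shadow of $P_J$ spans $I_J$ and consists of all members of $\Omega$ contained in $I_J$.
\end{proposition}

\begin{proof}
The span of the shadow $P_J\cdot Ke_\theta$ lies in $I_J$. It is invariant under $x_{-\delta}(t)$ for all $\delta\in J$ and $t\in K$. Since $K$ is infinite, \eqref{rootelt} shows that it is invariant under $\ad e_{-\delta}$. So it equals $I_J$ by Lemma~\ref{standard}.

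By the Bruhat decomposition, each member of $\Omega$ has the form $b\cdot Ke_\alpha$ with $b\in B$ and $\alpha\in W\theta$. If it lies in $I_J$, then $\alpha\in S_J$, and it remains to show that $\alpha\in W_J\theta$. Choose $\alpha'$ of maximal height in $W_J\alpha\subseteq S_J$. If $\pair{\alpha'}\delta<0$ for some $\delta\in\Delta$, then $s_\delta\alpha'=\alpha'+m\delta$ with $m>0$. As $\lambda_J(\alpha')$ is maximal, this forces $\delta\in J$, contrary to the choice of $\alpha'$. So $\alpha'$ is the dominant member of $W\theta$, which is $\theta$.
\end{proof}

\section{Inner ideals come from shadows}\label{S-inner}

This section is devoted to the converse of Lemma~\ref{standard}.

\begin{theorem}\label{conj}
Every proper nontrivial inner ideal of $L$ is $G(K)$-conjugate to $I_J$ for some proper subset $J$ of $\Delta$.
\end{theorem}

We begin with the graded inner ideals.

\begin{lemma}\label{graded}
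Every graded proper nontrivial inner ideal $M$ of $L$ is $W$-conjugate to some $I_J$. Consequently $M\cap L_0=0$, and a graded proper inner ideal is determined by the long root vectors $e_\alpha$ that it contains.
\end{lemma}

\begin{proof}
Let $N=\{y\in L\mid [y,M]\subseteq M\}$. This is a subalgebra, and it contains $[M,L]$ because $M$ is an inner ideal. We claim that, for each root $\rho$,
\begin{equation}\label{dichotomy}
[e_\rho,M]=0\qquad\text{or}\qquad e_{-\rho}\in N .
\end{equation}
Indeed, suppose that $[e_\rho,a]\neq0$ for some $a\in M$ of degree $\gamma$. Then $-\rho-\gamma$ lies in $\Phi\cup\{0\}$, and $[a,L_{-\rho-\gamma}]=Ke_{-\rho}$. This is clear if $\gamma=0$ and follows from (C1) otherwise. So $e_{-\rho}\in[M,L]\subseteq N$.

The set $\Psi=\{\rho\in\Phi\mid e_\rho\in N\}$ is closed by (C1), and $\Psi\cup-\Psi=\Phi$ by \eqref{dichotomy}. Any such set of roots contains a positive system \cite[VI, \S1.7, Proposition 20]{Bourbaki}. After applying an element of $W$, we may therefore assume $\Delta\subseteq\Psi$. Put $J=\{\delta\in\Delta\mid-\delta\in\Psi\}$. Then $J\ne\Delta$, for otherwise $N=L$ and $M$ would be an ideal.

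Let $a\in M$ be nonzero and homogeneous. A sequence as in (C2) from $a$ to $e_\theta$ stays in $M$. It uses only roots $\delta\in J$, since the other $e_\delta$ commute with $M$ by \eqref{dichotomy}. Hence $e_\theta\in M$ and $a\in I_J$. So $M\subseteq I_J$, and equality holds by Lemma~\ref{standard}.

In particular, $M$ is spanned by the $e_\alpha$ for which $\alpha$ lies on a certain face of the convex hull of $\Phi$. (These faces are studied in \cite{CM}.) A face is determined by its vertices. Each vertex is the unique maximum on $\Phi$ of a generic linear form, so it is the highest root for some base, and hence long. The last assertion follows.
\end{proof}

The next lemma says that the homogeneous first order deformations of a graded inner ideal come from $L$ itself.

\begin{lemma}\label{rigid}
Let $M$ be a graded proper nontrivial inner ideal of $L$. Let $\phi\colon M\to L$ be a homogeneous linear map of degree $\gamma\neq0$ such that
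\begin{equation}\label{lin}
\phi[a,[b,x]]\equiv[\phi a,[b,x]]+[a,[\phi b,x]]\pmod M
\end{equation}
for all $a,b\in M$ and $x\in L$. Then there is $y\in L_\gamma$ with $\phi a\equiv[y,a]\pmod M$ for all $a\in M$.
\end{lemma}

\begin{proof}
By \eqref{lin}, the graded subspace $\{a\in M\mid\phi a\in M\}$ is an inner ideal. If it is all of $M$, take $y=0$. Otherwise Lemma~\ref{graded} provides a long root $\alpha$ with $e_\alpha\in M$ and $v=\phi e_\alpha\notin M$. Let $\beta=\alpha+\gamma\in\Phi\cup\{0\}$ be the degree of $v$.

Substitute $b=e_\alpha$ and $x=e_{-\alpha}$ in \eqref{lin}. Since $\phi[a,h_\alpha]-[\phi a,h_\alpha]=\pair\gamma\alpha\phi a$, we obtain
\[\pair\gamma\alpha\,\phi a\equiv[[e_{-\alpha},v],a]\pmod M\qquad\text{for all }a\in M .\]
As $[e_{-\alpha},v]\in L_\gamma$, this proves the lemma whenever $\pair\gamma\alpha$ is nonzero in $K$. Now $\alpha$ is long and $\beta\neq\alpha$, so
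\[\pair\gamma\alpha=\pair\beta\alpha-2\in\{-1,-2,-3,-4\}.\]
It only remains to rule out the case where $p=3$ and $\pair\beta\alpha=-1$.

In that case $\beta$ and $\alpha+\beta$ are roots, and $L_{\alpha-\beta}=0$ because $\pair{\alpha-\beta}\alpha=3$. Substitute $a=b=e_\alpha$ and $x=e_{-\alpha-\beta}$ in \eqref{lin}. The left side vanishes. By (C1), the two terms on the right are nonzero multiples of $h_\beta$ and $h_\alpha$. Since $M\cap L_0=0$, it follows that $h_\beta=ch_\alpha$ for some $c\in K$. Applying both sides to $e_\beta$ gives $2=-c$, that is, $c=1$. Thus
\[\pair\rho\alpha\equiv\pair\rho\beta\pmod 3\qquad\text{for all }\rho\in\Phi .\]
Taking $\rho=\alpha$, we see that $\pair\alpha\beta$, which lies in $\{-1,-2,-3\}$, equals $-1$. So $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$ are long roots forming a subsystem of type $\mathsf A_2$, and $(\alpha+\beta)^\vee=\alpha^\vee+\beta^\vee$. For any other root $\rho$, the integers $\pair\rho\alpha$ and $\pair\rho\beta$, as well as their sum, lie in $\{-1,0,1\}$. The first two are congruent modulo $3$, so both are zero. As $\Phi$ is irreducible, there are no other roots. This contradicts \eqref{generic}.
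\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
Give $Q$ a total order compatible with addition, for instance a lexicographic one. The \emph{leading term} of a nonzero element of $L$ is its nonzero homogeneous component of highest degree. Let $I$ be a proper nontrivial inner ideal, and let $M$ be the span of the leading terms of its nonzero elements. Then $M$ is graded and $\dim M=\dim I$.

Call a linear map $\sigma\colon M\to L$ a \emph{lift} if $\sigma M$ is $G(K)$-conjugate to $I$ and $\sigma$ is the inclusion, written $1$, plus homogeneous maps of negative degree. A lift exists: choose a basis of $M$ consisting of leading terms of elements of $I$, and send each basis vector to such an element. For any lift $\sigma$, the space $\sigma M$ is an inner ideal. Its leading terms lie in $M$, because $\sigma a$ has the same leading term as $a$.

For homogeneous $a,b\in M$ and $x\in L$, the element $[a,[b,x]]$ is either zero or the leading term of $[\sigma a,[\sigma b,x]]\in\sigma M$. So $M$ is an inner ideal. By Lemma~\ref{graded}, it suffices to show that the inclusion is a lift.

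Suppose that it is not. Then each lift can be written as
\[\sigma=1+\phi+(\text{terms of degree}<\gamma),\qquad\text{with $\phi\ne0$ of degree $\gamma<0$.}\]
Only finitely many degrees occur in $\Hom(M,L)$, so we can choose $\sigma$ with $\gamma$ minimal. Let $a,b\in M$ and $x\in L$ be homogeneous, with degrees adding up to $\mu$. The element
\[[\sigma a,[\sigma b,x]]-\sigma[a,[b,x]]\]
of $\sigma M$ has no component of degree greater than $\mu+\gamma$. Its component of degree $\mu+\gamma$ therefore lies in $M$. That component is
\[[\phi a,[b,x]]+[a,[\phi b,x]]-\phi[a,[b,x]],\]
so \eqref{lin} holds. By Lemma~\ref{rigid}, $\phi=\ad y+\kappa$ on $M$, where $y\in L_\gamma$ and $\kappa\colon M\to M$ is homogeneous of degree $\gamma$. Note that $\kappa$ is nilpotent, so $1-\kappa$ is invertible.

If $y=0$, put $u=1$. Otherwise $\gamma$ is a root and $y=te_\gamma$, and we put $u=x_\gamma(-t)$. In both cases $u=1-\ad y+(\text{terms of degree}<\gamma)$, by \eqref{rootelt}. The map $\sigma'=u\,\sigma\,(1-\kappa)$ has image $u\sigma M$, and
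\[\sigma'=1+(\phi-\ad y-\kappa)+(\text{terms of degree}<\gamma)=1+(\text{terms of degree}<\gamma).\]
So $\sigma'$ is a lift, contradicting the minimality of $\gamma$.
\end{proof}

\begin{corollary}\label{split}
We have $\Omega=\cE$. The map $\Sigma\mapsto\Span\Sigma$ is a bijection from the set of shadows of flags onto the set of proper nontrivial inner ideals of $L$. Its inverse sends an inner ideal to the set of extremal points contained in it.
\end{corollary}

\begin{proof}
We have $I_\emptyset=Ke_\theta$ and $[e_\theta,[e_\theta,e_{-\theta}]]=-2e_\theta\ne0$, so $\Omega\subseteq\cE$. Since every $I_J$ contains $e_\theta$, Theorem~\ref{conj} gives $\cE\subseteq\Omega$. The rest follows from Lemma~\ref{standard}, Proposition~\ref{shadow} and Theorem~\ref{conj}.
\end{proof}

\begin{remark}
The lines can be recovered as well. This confirms that the building of $G(K)$ is the one attached to the extremal geometry of $L$ in \cite{Cohen}. In rank at least $2$, the lines of the root shadow space are the conjugates of the shadows of the $P_{\{\delta\}}$ with $\delta\in\Delta\setminus J_0$, and $\dim I_{\{\delta\}}=\pair\theta\delta+1$. By \eqref{polar}, Theorem~\ref{conj} and Lemma~\ref{standard}, every member of $\cF$ spans a conjugate of such an $I_{\{\delta\}}$.

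Outside type $\mathsf C_n$ we have $\pair\theta\delta=1$. Then $Ke_{\theta-\delta}$ and the points $x_{-\delta}(t)\cdot Ke_\theta$ are all the points of $I_{\{\delta\}}$, so $\cF$ is precisely the set of lines. In type $\mathsf C_n$ we have $\pair\theta\delta=2$, so $\cF=\emptyset$. Here $L=\mathfrak{sp}(V,\omega)$, and $\Omega$ consists of the points spanned by the maps $\omega(\cdot,v)v$ with $0\ne v\in V$. Two of these commute exactly when the vectors are perpendicular, so the commuting relation on $\cE$ defines the symplectic polar space.
\end{remark}

\section{Conclusion}\label{S-concl}

We now drop \eqref{generic}. If $p=3$ and $\Phi$ has type $\mathsf A_2$ or $\mathsf G_2$, then $L\cong\psl_3(K)$ \cite{Steinberg61,Hogeweij}. As recalled in the introduction, $\B(L)$ is then the generalized hexagon $(\cE,\cF)$. This is the split Cayley hexagon \cite{Schellekens}, with $L$ viewed as the algebra of pure split octonions under the commutator \cite{CE}. All we need is that a generalized hexagon contains no triangles, and that its shadows are its single points and its lines.

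\begin{proposition}\label{psl3}
If $p=3$ and $L=\psl_3(K)$, then the proper nontrivial inner ideals of $L$ are the members of $\cE$ and the spans of the members of $\cF$. So the bijection of Corollary~\ref{split} holds for $L$ as well.
\end{proposition}

\begin{proof}
These subspaces are inner ideals by \eqref{polar}. For the converse, note that $f(a,x)=\tr(ax)$ induces a nondegenerate invariant symmetric form on $L$. A traceless $3\times3$ matrix $a$ satisfies $a^3=\frac12\tr(a^2)a+\det(a)1$. As $p=3$, we also have $[a,[a,x]]=a^2x+axa+xa^2$. Linearizing the first identity therefore gives
\begin{equation}\label{CH}
[a,[a,x]]=f(a,x)\,a+\tfrac12f(a,a)\,x\qquad\text{for all }a,x\in L .
\end{equation}

Let $I$ be a proper nontrivial inner ideal. Taking $a\in I$ and $x\notin I$ in \eqref{CH}, we find $f(a,a)=0$. So $I$ is totally isotropic, and all of its points are extremal by \eqref{CH}. Let $a,b\in I$ and $c=[a,b]$. Then $[c,L]\subseteq I$ by the Jacobi identity. For isotropic $x\in L$ it follows that
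\[0=f([x,c],[x,c])=-f(c,[x,[x,c]])=-f(c,x)^2 .\]
The isotropic vectors span $L$, so $c=0$. Hence every projective line of $I$ belongs to $\cF$. As there are no triangles, $\dim I\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Galois descent \cite[AG.14.2]{Borel}, the map $V\mapsto V^\Gamma$ is a bijection from the $\Gamma$-invariant subspaces of $L$ onto the subspaces of $L_G$, with inverse $I\mapsto I\otimes K$. The inner ideal condition is multilinear, so $I$ is an inner ideal if and only if $I\otimes K$ is one. The bijection of Corollary~\ref{split} and Proposition~\ref{psl3} commutes with $\Gamma$. Therefore $\Sigma\mapsto(\Span\Sigma)^\Gamma$ is a bijection from the $\Gamma$-invariant shadows onto the proper nontrivial inner ideals of $L_G$.

It remains to see that every $\Gamma$-invariant shadow $\Sigma$ is the shadow of a $\Gamma$-fixed flag. In the hexagon, the point or line $\Sigma$ is itself such a flag. In all other cases, write $\Sigma=gP_J\cdot Ke_\theta$ and let $P$ be the stabilizer of $\Sigma$ in $G(K)$. This group is $\Gamma$-invariant and contains $gP_Jg^{-1}$. It is a proper subgroup, because $G(K)$ is transitive on $\cE$ and $g\cdot Ke_{-\theta}\notin\Sigma$. So $P$ is a $\Gamma$-fixed flag. Its shadow is the $P$-orbit of $g\cdot Ke_\theta$, which is $\Sigma$.
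\end{proof}

\begin{thebibliography}{99}

\bibitem{Benkart} G.~Benkart, \emph{On inner ideals and ad-nilpotent elements of Lie algebras}, Trans. Amer. Math. Soc. \textbf{232} (1977), 61--81.

\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{CG} M.~Carr and S.~Garibaldi, \emph{Geometries, the principle of duality, and algebraic groups}, Expo. Math. \textbf{24} (2006); arXiv:math/0503201.

\bibitem{CE} A.~Castillo-Ramirez and A.~Elduque, \emph{Some special features of Cayley algebras, and $G_2$, in low characteristics}, J. Pure Appl. Algebra \textbf{220} (2016), 1188--1205.

\bibitem{CM} P.~Cellini and M.~Marietti, \emph{Root polytopes and Borel subalgebras}, arXiv:1203.0756.

\bibitem{Cohen} A.~M.~Cohen, \emph{Inner ideals in Lie algebras and spherical buildings}, Indag. Math. \textbf{32} (2021); arXiv:2010.15897.

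\bibitem{CI1} A.~M.~Cohen and G.~Ivanyos, \emph{Root filtration spaces from Lie algebras and abstract root groups}, J. Algebra \textbf{300} (2006), 433--454.

\bibitem{CI2} A.~M.~Cohen and G.~Ivanyos, \emph{Root shadow spaces}, European J. Combin. \textbf{28} (2007), 1419--1441.

\bibitem{CF} H.~Cuypers and Y.~Fleischmann, \emph{A geometric characterization of the symplectic Lie algebra}, arXiv:1707.02095.

\bibitem{DFGG} C.~Draper, A.~Fern\'andez L\'opez, E.~Garc\'\i a and M.~G\'omez Lozano, \emph{The inner ideals of the simple finite dimensional Lie algebras}, J. Lie Theory \textbf{22} (2012), 907--929.

\bibitem{DM} C.~Draper and J.~Meulewaeter, \emph{Inner ideals of real simple Lie algebras}, Bull. Malays. Math. Sci. Soc. (2022); arXiv:2202.09351.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{Faulkner} J.~R.~Faulkner, \emph{On the geometry of inner ideals}, J. Algebra \textbf{26} (1973), 1--9.

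\bibitem{FGGN} A.~Fern\'andez L\'opez, E.~Garc\'\i a, M.~G\'omez Lozano and E.~Neher, \emph{A construction of gradings of Lie algebras}, Int. Math. Res. Not. IMRN (2007), no.~16.

\bibitem{Hogeweij} G.~M.~D.~Hogeweij, \emph{Almost-classical Lie algebras I, II}, Indag. Math. \textbf{44} (1982), 441--460.

\bibitem{Richardson} R.~W.~Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. \textbf{11} (1967), 92--110.

\bibitem{Schellekens} G.~J.~Schellekens, \emph{On a hexagonic structure I, II}, Indag. Math. \textbf{24} (1962), 201--234.

\bibitem{Steinberg61} R.~Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. \textbf{11} (1961), 1119--1129.

\bibitem{SteinbergLect} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Tits} J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.

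\end{thebibliography}

\end{document}
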